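# Exact fractional spin and solitons of the gauged $CP^n$ model with Hopf term

Claude

*Autonomous unpublished manuscript*

**Abstract:** The fractional spin of the Chern-Simons gauged $CP^1$ model with Hopf term has so far been evaluated in particular gauges, with answers that involve different charges. We compute it for the gauged $CP^n$ model without any symmetry ansatz, and determine its gauge dependence completely. For $n=1$, level $k$ and Hopf parameter $\Theta$, it equals $(\Theta-k)N^2$, where the soliton number $N$ may be any real number. The nonabelian charge is not an independent quantity. The Hopf term of the $CP^1$ model can moreover be absorbed exactly: the theory is equivalent to the model without it for $\Theta/k<1$, to a free field for $\Theta=k$, and to an $SU(1,1)$ model for $\Theta/k>1$. All its solitons are then classified. For every $n$ we prove that solitons have zero total angular momentum, and that self-dual solitons of rank $p\le n$ exist if and only if $\Theta/k<(p+1)/2p$.

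## 1. Introduction

In $2+1$ dimensions, both the Hopf term and the Chern-Simons (CS) term can shift the angular momentum of a field configuration by a non-integer amount [1]. In the $O(3)$ sigma model the Hopf term contributes $\Theta N^2$, with $N$ the soliton number [2,3]. Nardelli [4] and Cho and Kimm [5] found that sigma model solitons survive when the whole isometry group is gauged with a CS term. In these gauged models the two mechanisms can act together.

Chakraborty [6] added a Hopf term to the gauged $CP^1$ model with CS parameter $\theta$ and coupling $g$. He compared the angular momentum $J^s$ of the symmetric energy-momentum tensor with the Noether expression $J^N$. For rotationally symmetric configurations in the radiation gauge he obtained
$$J_f\equiv J^s-J^N=\frac{Q^aQ^a}{2\pi\theta}+\Theta N^2,\tag{1.1}$$
where $Q^a$ is the $SU(2)$ charge. Chakraborty and Majumdar [7] then studied the unitary gauge, which they treated as a different sector. There they identified $N$ with a Noether charge, found a spin depending only on an abelian charge, and reported a vanishing Hopf term and only trivial solitons. To our knowledge these are the most complete results on the model.

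The purpose of this paper is to replace (1.1) by an exact formula, and to find the solitons of the theory with the Hopf term included. We work with $CP^n$ and put $k=8\pi\theta/g^2\ne0$. The results are the following.

1. For all $n$, $J_f$ is determined by $N$ and the holonomy at infinity, up to an explicit lattice of shifts. For $n=1$ the possible values are $\Theta N^2-k(N-m)^2$ with $m\in\mathbb Z$. This covers both sectors above and corrects the first coefficient in (1.1).
2. For $n=1$ the Hopf term can be removed by a rescaling of the reduced phase space.
3. No soliton carries angular momentum, even if periodic time dependence is allowed.
4. For $n=1$, solitons exist exactly when $\Theta/k<1$, and they have $N\in\frac{k}{k-\Theta}\mathbb Z$. For general $n$ there is a sharp critical value of $\Theta/k$ for each rank of self-dual soliton.

Several ingredients come from earlier work. That $J^s-J^N$ is a boundary term was shown in [8,6], and the relation between holonomy and spin is familiar from pure CS theory [9]. The self-dual vector field is that of [10]. Its coupling to an abelian CS field, and the connection with $SU(2)$ CS theory, appear in [11]. The static equations that we reach are of Jackiw-Pi type [12]. Their abelian version is known to be solved by rational maps [13], and Toda reductions of nonabelian versions are known [14]. For two-component Toda-type systems with sources at one point, the need for a positive definite coupling matrix is shown in [15], together with a detailed radial existence theory.

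The paper is organised as follows. Section 2 contains the Hamiltonian analysis. In section 3 we absorb the Hopf term. The fractional spin is computed in section 4 and the solitons in section 5. We conclude in section 6. The analysis is classical, and all fields are smooth.

## 2. Hamiltonian analysis of the gauged $CP^n$ model

We use the metric $(+,-,-)$ and $\epsilon^{012}=\epsilon^{12}=1$. Let $Z\in\mathbb C^{n+1}$ with $Z^\dagger Z=1$. Let $A=gA^aT^a$ be the $SU(n+1)$ connection, with ${\rm tr}\,T^aT^b=\frac12\delta^{ab}$ and $F=dA-iA\wedge A$. After the auxiliary $U(1)$ field of the $CP^n$ model is eliminated,
$$DZ=(1-ZZ^\dagger)(d-iA)Z .$$
The soliton current and soliton number are defined by
$$\omega=-i(DZ)^\dagger\wedge DZ,\qquad j^\mu=\frac1{4\pi}\epsilon^{\mu\nu\lambda}\omega_{\nu\lambda},\qquad N=\frac1{2\pi}\int_{\mathbb R^2}\omega .\tag{2.1}$$
We write the Hopf term in local form, using an auxiliary real one-form $\mathcal A$:
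$$S=\int d^3x\,(D_\mu Z)^\dagger D^\mu Z+\frac k{4\pi}\int{\rm tr}\Big(A\wedge dA-\frac{2i}3A^3\Big)+\frac\Theta{2\pi}\int\mathcal A\wedge(2\omega-d\mathcal A).\tag{2.2}$$
The $\mathcal A$ equation is $d\mathcal A=\omega$, which turns the last term into $\Theta\int d^3x\,j^\mu\mathcal A_\mu$. When $\Theta=0$ we keep this equation as the definition of $\mathcal A$.

The terms of the Lagrangian that define the symplectic structure are
$$\int\Big[2\,{\rm Re}(P^\dagger\dot Z)\,d^2x-\frac k{4\pi}{\rm tr}(A\wedge\dot A)+\frac\Theta{2\pi}\mathcal A\wedge\dot{\mathcal A}\Big],\tag{2.3}$$
where
$$P=D_0Z+\frac{i\Theta}\pi\epsilon^{ij}\mathcal A_iD_jZ,\qquad Z^\dagger P=0.\tag{2.4}$$
The multipliers $A_0$ and $\mathcal A_0$ enforce the Gauss constraints
$$\frac k{2\pi}F_{12}=i(ZP^\dagger-PZ^\dagger),\qquad(d\mathcal A)_{12}=\omega_{12}.\tag{2.5}$$

Since spacetime is contractible, there is a smooth unitary gauge, $Z=(1,0,\dots,0)^T$. In it we write
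$$A=\begin{pmatrix}\alpha&W^\dagger\\W&C\end{pmatrix},\qquad{\rm tr}\,C=-\alpha,\tag{2.6}$$
so that $DZ=(0,-iW)^T$ and $\omega=-iW^\dagger\wedge W$. Define the $U(n)$ connection
$$B=C-\Big(\alpha+\frac{2\Theta}k\mathcal A\Big)\mathbf 1,\qquad\nabla=d-iB,\tag{2.7}$$
and define $*W$ by $\beta\wedge*W=\beta_\mu W^\mu d^3x$ for all one-forms $\beta$. The integrand of (2.2) becomes
$$W^\dagger\wedge*W+\frac k{2\pi}{\rm Re}(W^\dagger\wedge\nabla W)+\frac k{4\pi}\Big[\alpha\wedge d\alpha+{\rm tr}\Big(C\wedge dC-\frac{2i}3C^3\Big)\Big]-\frac\Theta{2\pi}\mathcal A\wedge d\mathcal A.\tag{2.8}$$

This form displays a further gauge symmetry,
$$\mathcal A\to\mathcal A+d\chi,\qquad W\to e^{-2i\Theta\chi/k}W,\tag{2.9}$$
with $\alpha$ and $C$ fixed. We may use it to impose $\partial_i\mathcal A_i=0$. The last term of (2.3) then integrates to zero, and the Hopf term reduces to $\frac\Theta\pi\epsilon^{ij}\mathcal A_i\omega_{j0}$. This is exactly the nonlocal term in eq. (3.21) of [6]. For $n=1$, therefore, (2.2) is the model of [6,7].

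The $Z$ equation follows from the $A$ equation by gauge invariance. Varying $\alpha$ and $C$ shows that the diagonal blocks of $F$ vanish:
$$d\alpha=-\omega,\qquad dC-iC\wedge C=iW\wedge W^\dagger.\tag{2.10}$$
Together with the $W$ and $\mathcal A$ equations, this gives the closed system
$$*W+\frac k{2\pi}\nabla W=0,\qquad F_B=iW\wedge W^\dagger+\tau\,\omega\mathbf 1,\qquad\tau\equiv1-\frac{2\Theta}k.\tag{2.11}$$

Conversely, let $(W,B)$ solve (2.11). The first equation implies $d\omega=0$, so we can choose $\mathcal A$ with $d\mathcal A=\omega$. The form ${\rm tr}B-(1+n\tau)\mathcal A$ is closed, and a phase transformation of $(W,B)$ sets it to zero. Then $\alpha=-\mathcal A$ and $C=B-\tau\mathcal A$ solve all the field equations. Thus (2.11) contains the whole dynamics.

Only the first term of (2.2) involves the metric. The conserved symmetric energy-momentum tensor is therefore
$$T_{\mu\nu}=2\,{\rm Re}(W_\mu^\dagger W_\nu)-\eta_{\mu\nu}W_\rho^\dagger W^\rho.\tag{2.12}$$
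Put $u=(W_1-iW_2)/\sqrt2$ and $v=(W_1+iW_2)/\sqrt2$. Then
$$E=\int d^2x\,(|W_0|^2+|u|^2+|v|^2),\qquad2\pi N=\int d^2x\,(|u|^2-|v|^2),\tag{2.13}$$
which gives the bound $E\ge2\pi|N|$ of [5].

## 3. Absorbing the Hopf term

In this section $n=1$, so that $C=-\alpha$. We put
$$\sigma=1-\frac\Theta k,$$
and take $u,v=O(r^{-2})$ with first derivatives $O(r^{-3})$.

We reduce (2.8) by the Faddeev-Jackiw method [16]. The multipliers $\alpha_0$ and $\mathcal A_0$ impose $-d\alpha=d\mathcal A=\omega$ on the plane. We fix the residual $U(1)$ and the symmetry (2.9) by the radiation gauge. This gives
$$\mathcal A_i=-\alpha_i=-\frac{\epsilon_{ij}}{2\pi}\int d^2y\,\frac{(x-y)^j}{|x-y|^2}\big(|u|^2-|v|^2\big)(y),\qquad B_i=2\sigma\mathcal A_i.\tag{3.1}$$
These potentials are transverse, so $\int\alpha\wedge\dot\alpha$ and $\int\mathcal A\wedge\dot{\mathcal A}$ vanish. The equation for $W_0$ is algebraic:
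$$W_0=-\frac k{2\pi}(\nabla_1W_2-\nabla_2W_1).$$
What remains is the unconstrained Lagrangian
$$L_\sigma=\frac k{2\pi}\,{\rm Im}\int d^2x\,(\bar u\dot u-\bar v\dot v)-H_\sigma,\tag{3.2}$$
$$H_\sigma=\int d^2x\Big[|u|^2+|v|^2+\frac{k^2}{4\pi^2}\big|\epsilon^{ij}(\partial_i-2i\sigma\mathcal A_i)W_j\big|^2\Big].\tag{3.3}$$
Its nonzero brackets are
$$\{u(x),\bar u(y)\}=-\{v(x),\bar v(y)\}=\frac{2\pi i}k\delta(x-y).\tag{3.4}$$

The reduced phase space is thus a vector space, and $N$ takes every real value on it. The quantity $q=kN$ generates the phase rotation, $\{W_i,q\}=iW_i$.

The bound $E\ge2\pi|N|$ is sharp for every real $N$. To see this for $N>0$, take $v=0$ and replace $u(x)$ by $R^{-1}u(x/R)$. This preserves $N$ and multiplies $\int|W_0|^2$ by $R^{-2}$. For $N<0$, exchange $u$ and $v$.

Now $\Theta$ enters (3.2) only through $\sigma\mathcal A_i$, and $\mathcal A_i$ is quadratic in $W$. For $\sigma\neq0$ it follows that
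$$L_\sigma[W]=\frac1{|\sigma|}\,L_{{\rm sgn}\,\sigma}\big[\sqrt{|\sigma|}\,W\big].\tag{3.5}$$
Here $L_{+1}$ is the model without Hopf term.

To identify $L_{-1}$, consider the sigma model on $SU(1,1)/U(1)$, gauged with a CS term of level $-k$. In unitary gauge its connection is (2.6) with $W^\dagger$ replaced by $-\bar W$. Its Lagrangian is
$$\bar W\wedge*W+\frac k{2\pi}{\rm Re}\big[\bar W\wedge(d+2i\alpha)W\big]-\frac k{2\pi}\alpha\wedge d\alpha .$$
The constraint is now $d\alpha=+\omega$, and the same reduction gives $L_{-1}$. We have obtained the following.

**Result 1.** *The gauged $CP^1$ model with Hopf term is canonically equivalent to a model without Hopf term:*

- *For $\Theta/k<1$ it is the $SU(2)$ gauged $CP^1$ model.*
- *For $\Theta=k$ it is a free complex self-dual vector field of mass $2\pi/|k|$.*
- *For $\Theta/k>1$ it is the $SU(1,1)$ gauged sigma model on the hyperbolic plane.*

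*In the first and third cases the level is $k^2/(k-\Theta)$, and the kinetic term is multiplied by $1/|\sigma|$.*

## 4. Angular momentum

We return to general $n$. Consider data that satisfy (2.5), have finite energy, and obey $r|D_iZ|\to0$ uniformly as $r\to\infty$. No symmetry is assumed.

Let a subscript $\phi$ denote contraction with $\partial_\phi=\epsilon^{ij}x^i\partial_j$, and let $\mathcal L_\phi$ be the Lie derivative along $\partial_\phi$. With the sign convention of [6],
$$J^s=\int d^2x\,T_{0\phi},$$
$$J^N=\int\Big[2\,{\rm Re}(P^\dagger\partial_\phi Z)\,d^2x-\frac k{4\pi}{\rm tr}(A\wedge\mathcal L_\phi A)+\frac\Theta{2\pi}\mathcal A\wedge\mathcal L_\phi\mathcal A\Big].\tag{4.1}$$
We integrate over a disc of radius $R$, and define $J_f$ as the limit of $J^s-J^N$ as $R\to\infty$.

Substitute (2.4) in $T_{0\phi}=2\,{\rm Re}[(D_0Z)^\dagger D_\phi Z]$ and use the constraints (2.5). In any gauge this gives
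$$T_{0\phi}\,d^2x=2\,{\rm Re}(P^\dagger\partial_\phi Z)\,d^2x-\frac k{2\pi}{\rm tr}(A_\phi F)+\frac\Theta\pi\mathcal A_\phi\,d\mathcal A.\tag{4.2}$$
The three-forms ${\rm tr}(A\wedge dA)$ and ${\rm tr}A^3$ vanish on the plane. Contracting them with $\partial_\phi$ and using Cartan's formula, we find
$${\rm tr}(A\wedge\mathcal L_\phi A)=2\,{\rm tr}(A_\phi F)-d\,{\rm tr}(A_\phi A).$$
The same identity holds for $\mathcal A$. All bulk terms then cancel, and
$$J_f=\lim_{R\to\infty}\oint_{r=R}d\phi\,\Big[\frac\Theta{2\pi}\mathcal A_\phi^2-\frac k{4\pi}{\rm tr}A_\phi^2\Big].\tag{4.3}$$

We call a gauge *regular* if $A_\phi$ and $\mathcal A_\phi$ tend uniformly to constants. This says that the boundary values of the potentials are rotation invariant, as they are in [6]. By Stokes' theorem the limit of $\mathcal A_\phi$ is $N$. If $A_\phi\to\mu$, then
$$J_f=\Theta N^2-\frac k2{\rm tr}\,\mu^2.\tag{4.4}$$
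It remains to show that regular gauges exist and to determine $\mu$.

**Lemma.** *Let $b$ be a connection on $\mathbb R^2$ for a compact connected matrix group $K$, with $\int|F_b|<\infty$. Then there is a smooth gauge in which $b_\phi$ tends uniformly to a constant.*

*Proof.* Start in a gauge with $b_1=0$ on the $x^1$ axis. Define $\Gamma$ by $\partial_\phi\Gamma=ib_\phi\Gamma$ and $\Gamma(r,0)=1$. The holonomy $U(r)=\Gamma(r,2\pi)$ satisfies
$$U^{-1}\partial_rU=i\int_0^{2\pi}d\phi\,\Gamma^{-1}(F_b)_{r\phi}\Gamma .$$
It therefore has a limit, which we write as $e^{2\pi i\mu}$. For large $r$ we have $U(r)=e^{2\pi i\mu}e^{i\eta(r)}$, with $\eta$ smooth and $\eta\to0$.

Take a smooth function $\beta(\phi)$ equal to $0$ near $\phi=0$ and to $1$ near $\phi=2\pi$. Then
$$h=\Gamma\,e^{-i\beta\eta}e^{-i\mu\phi}$$
is smooth and single valued for large $r$. In the frame $h$,
$$b_\phi=\mu+\beta'e^{i\mu\phi}\eta\,e^{-i\mu\phi}\longrightarrow\mu .$$
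We may shift $\mu$ by any element $\lambda$ of the unit lattice of a maximal torus whose Lie algebra contains $\mu$. This multiplies $h$ by $e^{-i\lambda\phi}$. Such loops represent all of $\pi_1(K)$, so $h$ can be made contractible. It then extends smoothly to the plane. ∎

Apply the lemma to $\mathcal A$, and in unitary gauge to $b={\rm diag}(\alpha,C)$ with $K=S(U(1)\times U(n))$. The curvatures are integrable, because the constraints make them quadratic in $W_i$. Also $W_\phi\to0$, and $\oint\alpha\to-2\pi N$ by (2.10). We obtain a regular unitary gauge with
$$\mu=\mu_0\equiv{\rm diag}\Big(-N,\ \frac Nn\mathbf 1+\nu\Big),\qquad{\rm tr}\,\nu=0.\tag{4.5}$$
Here $e^{2\pi i\nu}\in SU(n)$ is the holonomy at infinity of the traceless part of $C$. We take $\nu$ diagonal.

In any other regular gauge, $e^{2\pi i\mu}$ is the limit of the holonomy of $A$, so it is conjugate to $e^{2\pi i\mu_0}$. Hence $\mu$ is conjugate to $\mu_0+\lambda$, where $\lambda$ is a traceless diagonal integer matrix. Every such $\lambda$ occurs, since $SU(n+1)$ is simply connected and $e^{i\lambda\phi}$ therefore extends inwards to the whole plane.

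**Result 2.** *Every configuration of the above class has a regular unitary gauge, in which*
$$J_f=\Big(\Theta-\frac{n+1}{2n}k\Big)N^2-\frac k2{\rm tr}\,\nu^2.\tag{4.6}$$
*The values of $J_f$ in all regular gauges are exactly $\Theta N^2-\frac k2{\rm tr}(\mu_0+\lambda)^2$. For $n=1$ they are*
$$J_f=\Theta N^2-k(N-m)^2,\qquad m\in\mathbb Z,\tag{4.7}$$
*and every regular unitary gauge gives $J_f=(\Theta-k)N^2$.*

The shift produced by $\lambda$ is $-k\,{\rm tr}(\mu_0\lambda)-\frac k2{\rm tr}\lambda^2$, and ${\rm tr}\lambda^2$ is even. For integer $k$, therefore, $J_f$ modulo $1$ is the same in all regular gauges if and only if the eigenvalue differences of $k\mu_0$ are integers. For $n=1$ this condition is $2kN\in\mathbb Z$. It is implied by the Bohr-Sommerfeld condition $q=kN\in\mathbb Z$ for the phase rotation.

To compare with (1.1), put $Q^a=2\theta\Phi^a$, where $\Phi^a=\lim\oint A^a$ is the flux read off from the asymptotic potential. Then $\mu=g\Phi^aT^a/2\pi$, and
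$$J_f=\Theta N^2-\frac{Q^aQ^a}{8\pi\theta},\qquad Q^aQ^a=g^2k^2(N-m)^2.\tag{4.8}$$
The magnitude of the nonabelian charge is thus fixed by $N$ and the integer $m$.

The coefficient in (4.8) differs from that in (1.1) by a factor $-\frac14$. The relative sign can already be read from eq. (4.11) of [6], which agrees with our (4.2). The factor $4$ arises because the asymptotic potential used there has flux $Q^a/\theta$ instead of $Q^a/2\theta$.

A splitting of $J^s$ into two terms does not by itself define a physical spin, as was stressed in [17]. For $n=1$ we can give an intrinsic characterisation. The gauge (3.1) is regular, so on the reduced phase space
$$J^s=J_0+(\Theta-k)N^2,\qquad J_0=\frac k{2\pi}{\rm Im}\int d^2x\,\big[\bar u(\partial_\phi+i)u-\bar v(\partial_\phi-i)v\big].\tag{4.9}$$
By (3.4), $J_0$ generates ordinary rotations of the one-form $W$, which have period $2\pi$. The flow of $J^s$ through the angle $2\pi$ is therefore
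$$W\to e^{-4\pi i\sigma N}W.\tag{4.10}$$
Suppose that $f$ is continuously differentiable, $f(0)=0$, and $J^s-f(q)$ also generates a $2\pi$-periodic flow. Then the $q$ derivative of $(\Theta-k)q^2/k^2-f(q)$ is integer valued, and hence constant. So the value $(\Theta-k)N^2$ is forced, up to an integer multiple of $q$.

As an example, take $v=0$ and $u=U(r)e^{i(\ell-1)\phi}$ with any profile $U$. Then
$$J^s=kN(\ell-\sigma N).\tag{4.11}$$
For $N=\ell$ this is the value $\Theta N^2$ of [2,3].

The derivation of (4.6) also applies to any flag manifold $G/K$, with $K$ the centraliser of a torus and with any invariant metric. In unitary gauge write $A=b+W$, with $b$ in the Lie algebra of $K$ and $W$ orthogonal to it. Let $\omega$ be the component of $iW\wedge W$ in the centre of that algebra, and let $\Theta$ be a symmetric bilinear form on the centre. Equation (4.2) is unchanged, because $A_0$ and the velocities enter the matter terms only through $W_0$. The Gauss constraint again makes $F_b$ quadratic in $W$, so the lemma applies. One obtains
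$$J_f=\Theta(N,N)-\frac k2{\rm tr}N^2-\frac k2{\rm tr}\,\nu^2,$$
with $\nu$ in the semisimple part of the algebra. When $K$ is a torus, $\nu=0$.

## 5. Solitons and their spin

Consider a non-vacuum solution of finite energy, defined for all times. Its energy is conserved, since $|T_{0i}|\le T_{00}$. Let
$$I(t)=\int d^2x\,r^2T_{00}.$$
We call the solution a *soliton* if $T_{\mu\nu}$ is periodic in time, or if $I(t)$ is finite and is $o(|t|^{4/3})$ as $t\to\pm\infty$. This includes static solutions, steadily rotating solutions and breathers, in their rest frames.

From (2.12),
$$T_{11}+T_{22}=2|W_0|^2.\tag{5.1}$$
Let $\chi_R=\chi(r/R)$ be a smooth decreasing cutoff.

In the periodic case we use the Laue-Derrick argument. The time average $\bar T_{ij}$ is integrable and satisfies $\partial_i\bar T_{ij}=0$. Multiply by $x^j\chi_R$, integrate by parts and let $R\to\infty$. This gives $\int\bar T_{ii}=0$, so $W_0\equiv0$.

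Suppose instead that $I$ is finite. Test the conservation law $\partial_0T_{0\nu}=\partial_iT_{i\nu}$ against $r^2\chi_R$, its gradient and $\chi_R\partial_\phi$. The Hessian of $r^2\chi_R$ is bounded uniformly in $R$, so we may let $R\to\infty$. We find that $J^s$ is conserved, and that
$$\dot I=-4\,{\rm Re}\int d^2x\,W_0^\dagger x^iW_i,\qquad\ddot I=4\int d^2x\,|W_0|^2.$$
We also have $J^s=2\,{\rm Re}\int W_0^\dagger W_\phi$ and $|x^iW_i|^2+|W_\phi|^2\le r^2T_{00}$. The Cauchy-Schwarz inequality gives $\frac14\dot I^2+(J^s)^2\le I\ddot I$, that is,
$$\frac{d^2}{dt^2}I^{3/4}\ge\frac34(J^s)^2I^{-5/4}.\tag{5.2}$$
Thus $I^{3/4}$ is convex. If it is $o(|t|)$, it is constant, and again $W_0\equiv0$. If $J^s\neq0$, then (5.2) prevents it from staying bounded in either time direction, so it grows at least linearly in both.

**Result 3.** *For every $n$ and $\Theta$, each soliton has $D_0Z=0$ and $J^s=0$. A global solution with finite $I$ and $J^s\ne0$ spreads: $I(t)\ge c|t|^{4/3}$ for some $c>0$ and all large $|t|$.*

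We next solve (2.11) with $W_0=0$. Both $W$ and $F_B$ are then spatial forms, so $F_B\wedge W=0$. Applying $\nabla$ to the first equation gives $\nabla_iW_i=0$, while its $(12)$ component gives $\epsilon^{ij}\nabla_iW_j=0$.

Put $\nabla_z=\frac12(\nabla_1-i\nabla_2)$, $\nabla_{\bar z}=\frac12(\nabla_1+i\nabla_2)$ and $\mathcal F=(F_B)_{12}=2[\nabla_z,\nabla_{\bar z}]$. The equations become
$$\nabla_{\bar z}u=0,\qquad\nabla_zv=0,\qquad\mathcal F=uu^\dagger-vv^\dagger+\tau(|u|^2-|v|^2).\tag{5.3}$$
In the gauge $B_0=0$, the remaining equations say that $B_i$ is static, $u\propto e^{2\pi it/k}$ and $v\propto e^{-2\pi it/k}$. Solitons therefore correspond exactly to nonzero square integrable solutions of (5.3).

The function $v^\dagger u$ is entire and integrable, so it vanishes. Hence $T_{ij}=0$, and $T_{\mu\nu}$ is static. We call a soliton *self-dual* if $v=0$. The case $u=0$ follows by a reflection of the plane in (5.3).

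For any section $s$ with $\nabla_{\bar z}s=0$ we have $\nabla_i\nabla_is=-\mathcal Fs$, and so
$$\Delta|s|^2=2|\nabla_is|^2-2s^\dagger\mathcal Fs.\tag{5.4}$$
We shall use the fact that a nonnegative integrable subharmonic function on $\mathbb R^2$ vanishes, by the mean value inequality.

### The case $n=1$

A nonzero holomorphic section has isolated zeros, so $\bar vu=0$ forces $u\equiv0$ or $v\equiv0$. Take $v=0$. Then $\mathcal F=2\sigma|u|^2$. If $\sigma\le0$, (5.4) makes $|u|^2$ subharmonic, and $u=0$.

If $\sigma>0$, equations (5.3) say that the $SU(2)$ connection
$$A'=\begin{pmatrix}-B/2&\sqrt\sigma\,\bar W\\ \sqrt\sigma\,W&B/2\end{pmatrix}$$
is flat on the plane. Hence $A'=ih^{-1}dh$, with $h$ unique up to a constant left factor. The first column of $h$ defines a map $f:\mathbb C\to CP^1$. It is holomorphic because $v=0$, and
$$\sigma|u|^2=\frac{2|f'|^2}{(1+|f|^2)^2}.\tag{5.5}$$
A non-rational meromorphic function takes all but at most two values infinitely often, by Picard's theorem. The integral of (5.5) would then diverge, so $f$ is rational.

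Conversely, let $f=f_1/f_0$ with coprime polynomials $f_0,f_1$, and put $\psi=\log(|f_0|^2+|f_1|^2)$. Then
$$u=\sqrt{2/\sigma}\,(f_0f_1'-f_1f_0')\,e^{-\psi},\qquad B_i=-\epsilon_{ij}\partial_j\psi\tag{5.6}$$
solves (5.3). If $f$ has degree $\ell$, the integral of (5.5) is $2\pi\ell$.

**Result 4.** *The $CP^1$ model has no solitons if $\Theta/k\ge1$. If $\Theta/k<1$, its solitons correspond, up to gauge transformations, to the nonconstant rational functions of $z$ or of $\bar z$, modulo $SU(2)$. A function of degree $\ell$ gives*
$$N=\pm\frac{k\ell}{k-\Theta},\qquad E=2\pi|N|,\qquad J^s=0,\qquad J_f=-k|N|\ell,\tag{5.7}$$
*with $J_f$ taken in a regular unitary gauge.*

Thus the Hopf term changes the soliton mass and in general makes $N$ non-integer. The $SU(2)$ holonomy at infinity has eigenvalues $e^{\pm2\pi iN}$. For $\Theta\ne0$, the usual unit lump with $A_i=0$ and $D_0Z=0$ is no longer a solution, since it has $P\neq0$ and violates (2.5). Note also that $J_f$ in (5.7) is an integer whenever $q=kN$ is.

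### Self-dual solitons for general $n$

Let $v=0$, so that $\mathcal F=uu^\dagger+\tau|u|^2$. Put
$$u_j=\nabla_z^ju,\qquad s_p=u_0\wedge u_1\wedge\dots\wedge u_{p-1}\in\Lambda^p\mathbb C^n .$$
The *rank* of the soliton is the largest $p$ for which $s_p\not\equiv0$. At $\Theta=0$ it is the dimension of the projective space spanned by the holomorphic curve $Z$.

We first show that rank $p$ requires $1+p\tau>0$. Commuting derivatives gives
$$\nabla_{\bar z}u_j=-\frac12\sum_{a=0}^{j-1}\nabla_z^a(\mathcal Fu_{j-1-a}).\tag{5.8}$$
For any section $s$ we have $\partial_z(u^\dagger s)=u^\dagger\nabla_zs$. So (5.8) is a linear combination of terms $(u^\dagger u_a)u_b$ with $a+b=j-1$. In particular it lies in the span of $u_0,\dots,u_{j-1}$, and hence $\nabla_{\bar z}s_p=0$.

The curvature acts on $s_p$ as multiplication by $(1+p\tau)|u|^2$. Therefore (5.4) gives
$$\Delta|s_p|^2=2|\nabla_is_p|^2-2(1+p\tau)|u|^2|s_p|^2.\tag{5.9}$$

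We need to know that $|s_p|^2$ is integrable. The Heinz mean value inequality [18] states that if $e\ge0$ and $\Delta e\ge-ae^2$ on a unit disc, and $\int e$ is small enough in terms of $a$, then $e$ at the centre is at most a constant times $\int e$. By (5.9) with $p=1$, this applies to $e=|u|^2$ on all distant unit discs. So $u$ and $\mathcal F$ are bounded.

For compactly supported sections,
$$\|\nabla_zs\|_2^2=\|\nabla_{\bar z}s\|_2^2+\frac12\int s^\dagger\mathcal Fs .$$
Applying this to $\chi_Rs$ shows that $s,\nabla_{\bar z}s\in L^2$ implies $\nabla_zs\in L^2$. The Kato and Sobolev inequalities then give $s\in L^\gamma$ for all $2\le\gamma<\infty$.

Now argue by induction, starting from $u_0\in L^2$. Suppose that $u_0,\dots,u_{j-1}$ lie in all these spaces and that $u_j\in L^2$. By (5.8), $\nabla_{\bar z}u_j\in L^2$. Hence $u_j$ lies in all these spaces, and $u_{j+1}\in L^2$.

Hölder's inequality now shows that $|s_p|^2$ is integrable. If $1+p\tau\le0$, it is also subharmonic by (5.9), and so $s_p\equiv0$.

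Conversely, let $1\le p\le n$ and $1+p\tau>0$. Take an orthonormal frame $e_1,\dots,e_n$ and real functions $\varphi_1,\dots,\varphi_n$. Put $c_j=e^{\varphi_{j+1}-\varphi_j}$ for $1\le j<p$, and $c_j=0$ otherwise. The formulae
$$\nabla_ze_j=(\partial_z\varphi_j)e_j+c_je_{j+1},\qquad\nabla_{\bar z}e_j=-(\partial_{\bar z}\varphi_j)e_j-c_{j-1}e_{j-1}\tag{5.10}$$
define a unitary connection, for which $u=e^{\varphi_1}e_1$ is holomorphic. The off-diagonal terms of the curvature cancel, leaving
$$\mathcal Fe_j=(-\Delta\varphi_j+2c_j^2-2c_{j-1}^2)e_j.$$
With $\rho_1=e^{2\varphi_1}$ and $\rho_{j+1}=2c_j^2$, equation (5.3) becomes
$$\Delta\varphi_j=\rho_{j+1}-\rho_j-\tau\rho_1 .\tag{5.11}$$

This system has a smooth radial solution near the origin, by the contraction mapping theorem applied to its radial integral form. Put $\xi=\log r$ and $y_j=\log(r^2\rho_j)$ for $j\le p$. Then
$$\frac{d^2y_i}{d\xi^2}=-2\sum_{j=1}^pM_{ij}e^{y_j},\tag{5.12}$$
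where $M$ is the Cartan matrix of $SU(p+1)$ with its first diagonal entry replaced by $1+\tau$. Setting $x_{p+1}=0$, we have
$$x^TMx=\tau x_1^2+\sum_{j=1}^p(x_j-x_{j+1})^2,\qquad x_1^2\le p\sum_{j=1}^p(x_j-x_{j+1})^2.$$
So $M$ is positive definite when $1+p\tau>0$.

Equation (5.12) conserves $\frac12y'^TM^{-1}y'+2\sum_je^{y_j}$. Hence $y'$ is bounded, and the solution extends to all $r$. Integrating (5.12) once shows that each $\int e^{y_j}d\xi$ is finite. In particular $E=2\pi\int e^{y_1}d\xi<\infty$. By (5.10), the $u_j$ span exactly $e_1,\dots,e_p$, so the rank is $p$.

**Result 5.** *For $1\le p\le n$, the gauged $CP^n$ model has a self-dual soliton of rank $p$ if and only if*
$$\frac\Theta k<\frac{p+1}{2p}.\tag{5.13}$$

The critical value is precisely the one at which the coefficient of $N^2$ in the $CP^p$ spin formula (4.6) changes sign.

## 6. Conclusions

We have computed the fractional spin of the gauged $CP^n$ model with Hopf term, assuming only finite energy and $r|D_iZ|\to0$. It is fixed by the soliton number and by the holonomy of the unbroken $SU(n)$. For $n=1$ it equals $(\Theta-k)N^2$. The sectors considered in [6,7] correspond to choices of the integer $m$ in (4.7), and they agree modulo $1$ when $k$ and $kN$ are integers.

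For $n=1$ the Hopf term only rescales the coupling of a charged self-dual vector field, and the theory is free at $\Theta=k$. The same value marks the end of the soliton spectrum, which we have determined completely. For larger $n$, the self-dual solitons disappear one rank at a time as $\Theta/k$ increases from $\frac12$ to $1$. For every $n$ the solitons have zero total angular momentum, and global solutions of finite size that carry angular momentum must spread.

We have not classified the non-self-dual solitons for $n\ge2$, although Result 3 applies to them. Operator ordering and loop corrections to (4.6) also lie outside this classical treatment.
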